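\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{othertheorem}{Theorem}[section]
\newtheorem{proposition}[othertheorem]{Proposition}
\newtheorem{lemma}[othertheorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[othertheorem]{Definition}
\newtheorem{remark}[othertheorem]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\HFKH}{\widehat{\mathrm{HFK}}}
\newcommand{\HFH}{\widehat{\mathrm{HF}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\STH}{\widehat{\mathscr{T}}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Bindings of Foliations and Broken Books]{On the Transverse Invariant for Bindings of Foliations and Broken Books}
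\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a link of closed Reeb orbits in a closed contact 3-manifold. We show that the transverse invariant $\STH(B)$ in knot Floer homology is nonzero whenever the exterior of $B$ has a foliation transverse to its boundary and to the Reeb flow. This extends theorems of Vela--Vick, Etnyre and Vela--Vick, and Tovstopyat-Nelip, in which the foliation is a compatible open book. It applies to the boundary of any Birkhoff section, whatever its signs and multiplicities, and so to all sufficiently large links of closed orbits of any Reeb flow. We also prove nonvanishing for bindings of broken books whose exteriors have incompressible boundary, and we show by example that this hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} associate a class $\STH(T)\in\HFKH(-Y,T)$ to each null-homologous transverse knot $T$ in a closed contact 3-manifold $(Y,\xi)$. Stipsicz and V\'ertesi \cite{StV} identified this class with a sutured contact invariant. Their description makes sense for every transverse link, and we use it as the definition of $\STH$.

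Vela--Vick \cite{VV} proved that $\STH(B)\neq0$ when the knot $B$ is the binding of an open book compatible with $\xi$. Etnyre and Vela--Vick \cite{EV} allowed $B$ to be disconnected. The strongest result of this kind known to us is due to Tovstopyat-Nelip \cite{TN}, who showed that the invariant remains nonzero when any braid is added to $B$. All three theorems require a fibration of $Y-B$ whose fibers have $B$ as their oriented boundary.

We show that neither the fibration nor the condition on orientations is needed. Write $X_B$ for the compact exterior of a link $B$, obtained by replacing each point of $B$ with its circle of normal directions.

\begin{definition}\label{def:binding}
Let $R$ be the Reeb field of a contact form for $\xi$, and let $B$ be a link of closed orbits of $R$. We call $B$ the {\it binding} of a smooth cooriented foliation $\mathcal F$ of $X_B$ if $\mathcal F$ is transverse to $\partial X_B$, and $R$ is positively transverse to $\mathcal F$ on $Y-B$.
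\end{definition}

\begin{theorem}\label{thm:binding}
Let $B\subset(Y,\xi)$ be the binding of a foliation $\mathcal F$, and let $K\subset Y-B$ be a link, possibly empty, which is positively transverse to both $\xi$ and $\mathcal F$. Then $\STH(B\cup K)\neq0$.
\end{theorem}

\begin{remark}
The leaves of $\mathcal F$ may be noncompact, and the foliation induced on $\partial X_B$ may have irrational slope or Reeb annuli. The orbits in $B$ may be degenerate, and $\xi$ may be overtwisted. Taking for $\mathcal F$ the pages of a compatible open book gives the three theorems above. (The result of \cite{TN} is stated for the braid invariant of \cite{BVV}. Lemma~\ref{lem:braid} shows that our results hold for that invariant too.) For a null-homologous knot, nonvanishing of $\STH$ implies nonvanishing of the class $\ST\in\mathrm{HFK}^-$.
\end{remark}

A {\it Birkhoff section} for $R$ is an immersed compact surface $S$ whose boundary covers a link $B$ of closed orbits, whose interior is embedded in $Y-B$ and transverse to $R$, and which meets every orbit segment of some fixed length. We call $B$ its boundary link. A component of $\partial S$ may cover an orbit several times and may run against the flow, so $S$ need not be a page of a compatible open book, even a rational one.

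\begin{corollary}\label{cor:birkhoff}
If a link $T$ of closed Reeb orbits contains the boundary link of a Birkhoff section, then $\STH(T)\neq0$.
\end{corollary}

Birkhoff sections exist for generic Reeb flows \cite{CM,CDHR}. In a recent preprint, Cristofaro-Gardiner and Edtmair \cite{CGE} prove that every Reeb flow on a closed 3-manifold has one. (Their sections are $\partial$-strong, so their return times are bounded.) Combining their theorem with Corollary~\ref{cor:birkhoff} gives a statement with no hypothesis on the contact form. This is our only use of \cite{CGE}.

\begin{corollary}\label{cor:every}
Every contact form on a closed 3-manifold has a link $B$ of closed Reeb orbits such that $\STH(T)\neq0$ for every link $T\supset B$ of closed Reeb orbits.
\end{corollary}

Colin, Dehornoy and Rechtman \cite{CDR} introduced a further generalization of open books, called {\it broken books}, in which the pages may have saddle-like behavior along the binding. These do not satisfy Definition~\ref{def:binding}, and it is natural to ask whether their bindings also have nonzero invariant. They do under a purely topological hypothesis, but not in general.

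\begin{theorem}\label{thm:broken}
Suppose that $R$ is $\partial$-strongly carried by a broken book whose binding $B$ consists of nondegenerate orbits. Let $T\supset B$ be a link of closed orbits of $R$. If the boundary torus of $X_T$ over each hyperbolic component of $B$ is incompressible, then $\STH(T)\neq0$.
\end{theorem}

In $S^3$, the hypothesis says only that no hyperbolic component of $B$ is an unknot split from the rest of $T$.

\begin{theorem}\label{thm:loose}
There is a Reeb field on $S^1\times S^2$ which is $\partial$-strongly carried by a broken book whose binding $B$ consists of four nondegenerate orbits and has overtwisted complement. In particular, $\STH(B)=0$.
\end{theorem}

The same example shows that transversality to $\partial X_B$ cannot be omitted from Definition~\ref{def:binding}. Our method also applies to links which contain no binding.

\begin{theorem}\label{thm:transversal}
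We have $\STH(T)\neq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The link $T$ is positively transverse to a smooth cooriented taut foliation $\mathcal F$ of $Y$, it either meets every leaf or spans $H_1(Y;\R)$, and $\xi$ is sufficiently $C^0$-close to $\mathcal F$.
\item[(b)] The link $T$ consists of closed orbits of an Anosov Reeb flow with orientable stable bundle.
\end{enumerate}
\end{theorem}

Unlike the links in \cite{VV,EV,TN}, these need not have fibered exterior; see Remark~\ref{rem:nonfibered}. Finally, $\STH(T)$ vanishes when $Y-T$ is overtwisted or has positive Giroux torsion \cite{LOSS,StV,VV,EV}. Hence we obtain:

\begin{corollary}\label{cor:torsion}
The links in Theorems~\ref{thm:binding}, \ref{thm:broken} and \ref{thm:transversal} have tight complements with no Giroux torsion. In particular, this holds for the boundary link of every Birkhoff section of a Reeb flow.
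\end{corollary}

Our proofs use no Heegaard diagram computations. We embed the sutured complement of the link in a closed, strongly fillable contact manifold. The filling is the one which Eliashberg and Thurston \cite{ET} built from a taut foliation, and which Ozsv\'ath and Szab\'o \cite{OS} used to prove nonvanishing of twisted contact invariants. For the empty link, \thmref{thm:binding} is a direct consequence of \cite{ET,El,Gh}. Reeb flows transverse to foliations of closed manifolds are studied by Zung \cite{Zu}, and contact approximations of foliations with boundary in \cite{HKM1,MZ}. The new step here is the construction near the link. It has to continue the contact structure past the meridional slope while keeping a dominating 2-form exact.

Section~\ref{sec:background} collects the results we quote and describes the sutured complement. In Section~\ref{sec:main} we prove \thmref{thm:binding}, Corollary~\ref{cor:birkhoff} and \thmref{thm:transversal}. Section~\ref{sec:broken} contains the proofs of Theorems~\ref{thm:broken} and~\ref{thm:loose}.

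\section{Background}
\label{sec:background}

\subsection{Contact Geometry Preliminaries}

Throughout, $Y$ is closed, connected and oriented, and $\xi=\ker\alpha$ with $\alpha\wedge d\alpha>0$. Transverse links are oriented so that $\alpha$ is positive on them. The flow of the Reeb field $R$ is denoted $\Phi_t$.

Each component of a transverse link $T$ has a neighborhood with cylindrical coordinates $(r,\theta,z)$, where $\theta,z\in\R/2\pi\Z$, in which
\[
\xi=\ker(dz+r^2\,d\theta).
\]
The same coordinates, with $r\geq0$, describe a collar of $\partial X_T$. The form $\vol=dr\wedge d\theta\wedge dz$ is positive there. Forms on $Y$ pull back to $X_T$, and $\alpha$ restricts on $\partial X_T$ to a positive multiple of $dz$. If $T$ consists of closed orbits, then $R$ lifts to a smooth vector field on $X_T$ tangent to the boundary. We still call it $R$. On $\partial X_T$ it generates the action of the linearized flow on normal directions.

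We need two results on approximation and fillings.

\begin{othertheorem}[Eliashberg--Thurston {\cite[Theorem 2.4.1]{ET}}]\label{thm:ET}
Let $\eta$ be a smooth nowhere zero 1-form on a closed connected oriented 3-manifold, with $\eta\wedge d\eta\leq0$. Unless $\ker\eta$ is tangent to a foliation by spheres, it is a $C^0$-limit of negative contact structures.
\end{othertheorem}

\begin{othertheorem}[Eliashberg \cite{El}; see also Etnyre \cite{Et}]\label{thm:cap}
Let $(W,\Omega)$ be a compact symplectic 4-manifold. Suppose that each component of $\partial W$ carries a contact structure, positive for the boundary orientation, on which $\Omega$ is nondegenerate.
\begin{enumerate}
\item Any component of $\partial W$ can be capped off symplectically.
\item If $\partial W$ is connected and $\Omega$ is exact near it, then the contact structure on $\partial W$ is strongly fillable.
\end{enumerate}
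\end{othertheorem}

\subsection{Heegaard Floer Preliminaries}

All Floer groups have untwisted $\Z/2$ coefficients. A closed contact manifold has a contact invariant $c(Y,\xi)\in\HFH(-Y)$. A compact contact manifold $N$ with convex boundary and dividing set $\Gamma$ has a contact invariant $c(N)\in\SFH(-N,-\Gamma)$, defined in \cite{HKM2}.

\begin{othertheorem}[Ghiggini {\cite[Theorem 2.13]{Gh}}]\label{thm:Gh}
If $(Y,\xi)$ is strongly fillable, then $c(Y,\xi)\neq0$.
\end{othertheorem}

\begin{othertheorem}[Honda--Kazez--Mati\'c {\cite[Theorem 4.5]{HKM2}, \cite{HKM3}}]\label{thm:HKM}
Let $N$ be a compact codimension zero submanifold of $(Y,\xi)$ with convex boundary. If $c(Y,\xi)\neq0$, then $c(N)\neq0$.
\end{othertheorem}

\subsection{Invariants of Transverse Links}

Let $L$ be a Legendrian approximation of a transverse link $T$. Remove a standard neighborhood $\nu(L)$, and attach to each boundary torus a basic slice \cite{Ho} whose new boundary has two meridional dividing curves. There are two such slices. We use the one which factors through the layer $\nu(L)-\nu(L_-)$, where $L_-$ is the negative stabilization. The resulting contact manifold $\overline Y(T)$ depends only on $T$, and we set
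\[
\STH(T)=c(\overline Y(T)).
\]
This is the invariant called $\overline c(T)$ in \cite{EV}. For null-homologous knots it is the invariant of \cite{LOSS}, by \cite{StV}. For the empty link we set $\STH=c(Y,\xi)$.

In the coordinate $\rho=r^2$, each end of $Y-T$ is a product $(0,\rho_0)\times T^2$ with contact form $dz+\rho\,d\theta$. This form remains contact for $\rho\leq0$. For $\epsilon>0$, let $Y_\epsilon(T)$ be the open contact manifold obtained from $Y-T$ by letting $\rho$ range over $(-\epsilon,\rho_0)$ in every end.

\begin{lemma}\label{lem:model}
For every $\epsilon>0$, the contact manifold $\overline Y(T)$ embeds in $Y_\epsilon(T)$. Its boundary is a small convex perturbation of the tori $\{\rho=0\}$.
\end{lemma}

\begin{proof}
We work in one end. For large $n$, the torus $\{\rho=1/n\}$ is foliated by Legendrian longitudes. Let $L_n$ be one of them. Then $L_n$ is a Legendrian approximation of this component of $T$, and $L_{n+1}$ is its negative stabilization. A convex perturbation $\Sigma_n$ of the torus, with two dividing curves, bounds a standard neighborhood of a Legendrian knot isotopic to $L_n$; see \cite{EH}.

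The torus $\{\rho=0\}$ is foliated by meridians. Perturb it to a convex torus $\Sigma_\infty$ with two meridional dividing curves. The layer between $\Sigma_n$ and $\Sigma_\infty$ is tight and minimally twisting, and its boundary slopes form an integral basis. It is therefore a basic slice. It factors through the layer between $\Sigma_n$ and $\Sigma_{n+1}$, so it is the slice used to define $\overline Y(T)$.
\end{proof}

The next lemma was anticipated in \cite{TN}. It serves only to compare our results with that paper.

\begin{lemma}\label{lem:braid}
The braid invariant $\widehat t(T)$ of \cite{BVV} is nonzero if and only if $\STH(T)$ is nonzero.
\end{lemma}

\begin{proof}
The link $T$ is part of the binding of a compatible open book \cite{BEV}, and a binding component is transversely isotopic to a braid with one strand \cite{BVV,TN}. So $(Y,\xi,T)$ is described by a pointed open book $(S,\{p_i\},\phi)$ with one marked point for each component of $T$. We may assume that $\phi$ is the identity near the $p_i$. Choose a Liouville form on $S$ equal to $\rho\,d\theta$ near each $p_i$, and use it to build $\xi$ by the construction of \cite{TW}. After rescaling, the contact form near $T$ is $dz+\rho\,d\theta$.

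Form $S'$ from $S-\{p_i\}$ by letting $\rho$ run down to $-\epsilon$. The Liouville field $\rho\,\partial_\rho$ points outward along the new boundary. The same construction, applied to the open book $(S',\phi)$, therefore gives a closed contact manifold $Y^*$ containing $Y_\epsilon(T)$. The circles $\{\rho=0\}$ on one page form a Legendrian link $\Lambda$. Each torus $\{\rho=0\}$ bounds a standard neighborhood of a new binding component, and is foliated by longitudes parallel to $\Lambda$. By Lemma~\ref{lem:model}, $\overline Y(T)\cong Y^*-\nu(\Lambda)$.

The complement of a Legendrian on a page is described by the partial open book obtained by restricting $\phi$ to the complement of annuli around it \cite{HKM2,StV}. A basis for this partial open book is a set of arcs cutting $S$ into disks with one marked point each. The associated sutured diagram is the diagram defining $\widehat t(T)$, with disks around the basepoints removed, and the two distinguished generators coincide.
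\end{proof}

\section{Proof of \thmref{thm:binding}}
\label{sec:main}

All of our nonvanishing results come from the following criterion. It replaces the foliation by a negative confoliation, and $d\alpha$ by any exact dominating form.

\begin{proposition}\label{prop:criterion}
Let $T\subset(Y,\ker\alpha)$ be a transverse link. Suppose that there are 1-forms $\eta$ on $X_T$ and $\lambda$ on $Y-T$ such that
\begin{enumerate}
\item $\eta\wedge d\eta\leq0$;
\item $\alpha\wedge d\lambda>0$ and $\eta\wedge d\lambda>0$ on $Y-T$;
\item the restriction of $\eta$ to $\partial X_T$ is nowhere zero and nowhere a negative multiple of the restriction of $\alpha$.
\end{enumerate}
Then $\overline Y(T)$ embeds in a closed, strongly fillable contact manifold, and $\STH(T)\neq0$.
\end{proposition}

The proof has three steps. In Section~\ref{sub:planes} we extend $\alpha$ and $\eta$ over an external collar of $X_T$, at the end of which both are linear. In Section~\ref{sub:form} we extend $\lambda$ over this collar. In Section~\ref{sub:closing} we attach a trivial circle bundle and construct the filling. The construction is carried out separately at each component of $T$, so we describe it at one component.

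\subsection{Extending the plane fields}
\label{sub:planes}

The hypotheses are unchanged when $\alpha$ and $\eta$ are multiplied by positive functions. Using (3), we may therefore assume that on a collar $\{0\leq r\leq3\delta\}$
\[
\alpha=dz+r^2\,d\theta,\qquad \eta=\cos\psi\,dz+\sin\psi\,d\theta+\kappa\,dr,
\]
where $\psi$ and $\kappa$ are real functions and $|\psi|<\psi_*$ for a constant $\psi_*\in(0,\pi)$. Choose an integer $n\geq1$, and then $\epsilon>0$, such that
\begin{equation}\label{eq:constants}
\cos\psi_*+n\sin\psi_*>0,\qquad n\epsilon<1,\qquad \psi_*+\epsilon<\pi.
\end{equation}
We use the same $\epsilon$ for all components. Shrink $\delta$ so that $9\delta^2<\epsilon$. Enlarge $X_T$ to a manifold $X'$ by letting $r$ run down to $-3$, and let $Q=\{-3\leq r\leq3\delta\}$.

Choose a function $\rho(r)$ with positive derivative, with $\rho(-3)=-\epsilon$ and $\rho(r)=r^2$ for $r\geq\delta$. Define
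\[
\alpha'=dz+\rho(r)\,d\theta
\]
on $Q$, and $\alpha'=\alpha$ elsewhere. This is a positive contact form, and the interior of $(X',\ker\alpha')$ is contactomorphic to $Y_\epsilon(T)$.

We extend $\eta$ in two stages. Let $g$ be a smooth nondecreasing function with $g(r)=0$ for $r\leq0$ and $g(r)=r$ for $r\geq\delta$. For $r\geq-1$, let $\eta'$ be the pullback of $\eta$ by the map $(r,\theta,z)\mapsto(g(r),\theta,z)$. This map has nonnegative Jacobian, so $\eta'\wedge d\eta'\leq0$. We have $\eta'=\eta$ for $r\geq\delta$, and we set $\eta'=\eta$ outside $Q$. For $-1\leq r\leq0$ we have $\eta'=\cos\psi_0\,dz+\sin\psi_0\,d\theta$, where $\psi_0(\theta,z)=\psi(0,\theta,z)$.

Next let $u$ be a smooth nonincreasing function with $u(r)=1$ for $r\leq-2$ and $u(r)=0$ for $r\geq-1$. For $r\leq-1$ put
\[
\eta'=\cos\widetilde\psi\,dz+\sin\widetilde\psi\,d\theta,\qquad \widetilde\psi=\psi_0+u(r)(\psi_*-\psi_0).
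\]
Here $\eta'\wedge d\eta'=(\partial_r\widetilde\psi)\,\vol\leq0$. Thus $\eta'\wedge d\eta'\leq0$ on all of $X'$.

Restrict the two forms to a torus $\{r=\mathrm{const}\}$ in $Q$. The angle between $\alpha'$ and $dz$ is at most $\epsilon$, and the angle between $\eta'$ and $dz$ is at most $\psi_*$. By \eqref{eq:constants}, the two restrictions never point in opposite directions. So at each point of $Q$, some vector tangent to the torus is positive for both forms. For $r\leq-2$, the vector $\partial_z+n\partial_\theta$ has this property, again by \eqref{eq:constants}. A partition of unity now gives a vector field $V=V^z\partial_z+V^\theta\partial_\theta$ on $Q$ with
\[
\alpha'(V)>0,\qquad\eta'(V)>0,\qquad V=\partial_z+n\partial_\theta\ \text{ for } r\leq-2.
\]

\subsection{Extending the exact form}
\label{sub:form}

\begin{lemma}\label{lem:form}
There is a 1-form $\lambda'$ on $X'$ with $\alpha'\wedge d\lambda'>0$ and $\eta'\wedge d\lambda'>0$, such that
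\[
\lambda'=dz+G(r)\,(d\theta-n\,dz)\quad\text{for } r\leq-2,
\]
where $G$ has positive derivative.
\end{lemma}

\begin{proof}
Let $\lambda_1$ be a 1-form on $X'$ which equals $dz$ for $r\leq0$, and equals $\lambda$ for $r\geq\delta$ and outside $Q$. Let $\sigma=V^z\,d\theta-V^\theta\,dz$. Then
\[
\gamma\wedge dr\wedge\sigma=\gamma(V)\,\vol
\]
for every 1-form $\gamma$ on $Q$. Since $Q$ is compact, there are constants $a,M>0$ such that, for $\gamma=\alpha'$ and $\gamma=\eta'$,
\[
\gamma(V)\geq a,\qquad \gamma\wedge d\sigma\leq M\,\vol,\qquad\gamma\wedge d\lambda_1\geq-M\,\vol.
\]
Let $\chi(r)$ be a smooth nonincreasing function, equal to $1$ for $r\leq2\delta$ and to $0$ near $3\delta$. Choose $C>2M/a$, and set
\[
G(r)=-\chi(r)\,e^{C(2\delta-r)},\qquad\lambda'=\lambda_1+G\sigma.
\]
We have $G\leq0$ and $dG/dr\geq C|G|$. For both choices of $\gamma$ it follows that
\[
\gamma\wedge d(G\sigma)=\frac{dG}{dr}\,\gamma(V)\,\vol+G\,\gamma\wedge d\sigma\ \geq\ (Ca-M)\,|G|\,\vol\ \geq\ 0.
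\]
For $r\geq2\delta$ and outside $Q$, hypothesis (2) gives $\gamma\wedge d\lambda_1>0$, so $\gamma\wedge d\lambda'>0$. For $r\leq2\delta$ we have $|G|\geq1$, so $\gamma\wedge d\lambda'\geq(Ca-2M)\,\vol>0$. Finally, $\sigma=d\theta-n\,dz$ for $r\leq-2$.
\end{proof}

\subsection{Closing up and filling}
\label{sub:closing}

\begin{lemma}\label{lem:closing}
The manifold $X'$ embeds in a closed connected oriented manifold $Y'$ over which $\alpha'$, $\eta'$ and $\lambda'$ extend so that
\[
\alpha'\wedge d\alpha'>0,\qquad\eta'\wedge d\eta'\leq0,\qquad\alpha'\wedge d\lambda'>0,\qquad\eta'\wedge d\lambda'>0.
\]
\end{lemma}

\begin{proof}
On $\{-3\leq r\leq-2\}$ use the angular coordinates
\[
w=\theta-nz,\qquad t=z-mw,
\]
where $m$ is an integer to be chosen. Then $dr\wedge dw\wedge dt=\vol$, and $\lambda'=dt+(m+G)\,dw$. Up to positive factors, $\alpha'$ and $\eta'$ are
\[
dt+\Big(m+\frac{\rho}{1+n\rho}\Big)\,dw\qquad\text{and}\qquad dt+b\,dw,
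\]
where $b$ is a constant. The coefficients of $dw$ in $\lambda'$ and $\alpha'$ have positive derivative in $r$. Fix $m$ so large that both coefficients are positive.

Let $\mathcal G$ be the universal cover of $\mathrm{PSL}_2(\R)$. It acts on $\R$, commuting with translation by $2\pi$, and it contains all translations. It is contractible and perfect. The equation $dt+b\,dw=0$ defines a flat $\mathcal G$-connection on the trivial bundle over the $(r,w)$-annulus. Its holonomy is a product of some number $h$ of commutators in $\mathcal G$.

Let $F$ be a surface of genus $h$ with one boundary component. Identify a collar of $\partial F$ with the annulus, so that $\partial F=\{r=-2\}$, and orient $F$ by $dr\wedge dw$. Define $Y'$ by gluing $F\times S^1$ to $X'$ along the common region $\{-3\leq r\leq-2\}$, with $t$ as the coordinate on $S^1$.

By the choice of $h$, the flat bundle extends over $F$. Since $\mathcal G$ is contractible, its trivialization over the collar extends too. The associated flat circle bundle is a foliation of $F\times S^1$, transverse to the circles, which extends $\ker\eta'$. (This is the classical construction of \cite{Mil,Wo}.) Extend $\eta'$ as a defining form for this foliation, with $\eta'(\partial_t)>0$.

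A form $k(r)\,dw$ on the collar, where $k$ and its derivative are positive, extends to a primitive of a positive area form on $F$. To see this, take any extension $\beta$. The integral of $d\beta$ over the complement of the collar is $2\pi k(-3)>0$. So there is a positive area form which agrees with $d\beta$ on the collar and has the same total integral. It differs from $d\beta$ by the differential of a form vanishing on the collar.

We can therefore extend $\lambda'$ as $dt+\beta_1$, and $\alpha'$ as a positive multiple of $dt+\beta_2$, where $d\beta_1$ and $d\beta_2$ are positive area forms on $F$. Then $\alpha'$ is a positive contact form. Since $d\lambda'=d\beta_1$, and both $\alpha'$ and $\eta'$ are positive on $\partial_t$, the last two inequalities hold as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The exact form $d\lambda'$ is nondegenerate on $\ker\eta'$, so by Stokes' theorem no closed surface is tangent to $\ker\eta'$. \thmref{thm:ET} gives a negative contact structure $\xi_-$ on $Y'$, so close to $\ker\eta'$ that $d\lambda'$ is nondegenerate on it. Let $\xi'=\ker\alpha'$.

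On $W=[0,1]\times Y'$, with first coordinate $s$, let $\Omega=d(\lambda'+s\alpha')$. Then
\[
\Omega\wedge\Omega=2\,ds\wedge\alpha'\wedge(d\lambda'+s\,d\alpha')>0.
\]
The boundary of $W$ is $Y'\sqcup-Y'$. The structures $\xi'$ on $\{1\}\times Y'$ and $\xi_-$ on $\{0\}\times Y'$ are positive for the boundary orientation, and $\Omega$ is nondegenerate on both. Cap off $\{0\}\times Y'$ using \thmref{thm:cap}(1). The form is exact near the remaining boundary component, so $(Y',\xi')$ is strongly fillable by \thmref{thm:cap}(2).

By \thmref{thm:Gh}, $c(Y',\xi')\neq0$. By Lemma~\ref{lem:model}, there are contact embeddings $\overline Y(T)\subset Y_\epsilon(T)\subset Y'$. \thmref{thm:HKM} now gives $\STH(T)\neq0$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:binding}]
Let $T=B\cup K$, let $\alpha$ be the contact form with Reeb field $R$, and take $\lambda=\alpha$. Let $\eta$ be a defining form for $\mathcal F$ which gives its coorientation, pulled back from $X_B$ to $X_T$. We check the hypotheses of Proposition~\ref{prop:criterion}. First, $\eta\wedge d\eta=0$. Second, $\eta\wedge d\alpha=\eta(R)\,\alpha\wedge d\alpha>0$ on $Y-T$.

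On a boundary torus over $B$, the restriction of $\eta$ is nowhere zero because $\mathcal F$ is transverse to $\partial X_B$. The field $R$ is tangent to this torus, $\alpha(R)=1$, and $\eta(R)\geq0$ by continuity. So the restriction of $\eta$ is nowhere a negative multiple of that of $\alpha$. On a boundary torus over $K$, both forms restrict to positive multiples of $dz$. Thus (3) holds, and $\STH(T)\neq0$.
\end{proof}

\subsection{Birkhoff sections and closed transversals}

\begin{proof}[Proof of Corollary~\ref{cor:birkhoff}]
Let $S$ be a Birkhoff section with boundary link $B\subset T$. We use the averaging argument of Schwartzman and Fried \cite{Sc,Fr} to show that $B$ is the binding of a foliation.

The interior of $S$, cooriented by $R$, defines a class in $H^1(X_B;\Z)$. Represent it by a smooth map $f:X_B\to\R/\Z$, and let $\widetilde f:\widetilde X\to\R$ be the lift of $f$ to the associated $\Z$-cover. The preimage of the interior of $S$ is a union of translates $S_j$, $j\in\Z$, numbered so that an orbit leaving $S_j$ next meets $S_{j+1}$. Since $S$ is compact and immersed, its map to $Y$ lifts continuously to $X_B$. Hence $S_0$ has compact closure, and $|\widetilde f-j|$ is bounded on $S_j$ independently of $j$.

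Every orbit in $Y-B$ meets $S$ within bounded time, and $df(R)$ is bounded. So there is $t_1>0$ such that $\widetilde f\circ\Phi_{t_1}-\widetilde f\geq1$ on the interior of $\widetilde X$. By continuity this holds on all of $\widetilde X$. The closed form
\[
\eta=\int_0^{t_1}\Phi_t^*\,df\ dt
\]
then satisfies $\eta(R)\geq1$ on $X_B$. Since $R$ is tangent to $\partial X_B$, the foliation $\ker\eta$ is transverse to $\partial X_B$. Apply \thmref{thm:binding} with $K=T-B$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:transversal}]
In both cases $\eta$ will be a form on $Y$ which is positive along $T$, so hypothesis (3) of Proposition~\ref{prop:criterion} is automatic.

(a) Through each point $p\in Y$ there is an embedded closed positive transversal $\gamma_p$ whose real homology class lies in the span of the components of $T$. If $T$ spans $H_1(Y;\R)$, this follows from tautness. If $T$ meets every leaf, join $T$ to $p$ by a path in a leaf, and push a short arc of $T$ along this path, keeping it transverse to $\mathcal F$.

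Following Sullivan \cite{Su}, take a thin tube $D^2\times\gamma_p$ and pull back a nonnegative bump 2-form from $D^2$. The result is closed, nonnegative on the leaves, and positive on the leaves near $p$. A finite sum $\omega$ of such forms is positive on all leaves. Its class is Poincar\'e dual to a combination of components of $T$, so $\omega=d\lambda$ on $Y-T$ for some $\lambda$. If $\xi$ is close enough to $\mathcal F$ as a cooriented plane field, then $T$ is positively transverse to $\xi$ and $\alpha\wedge\omega>0$. Apply Proposition~\ref{prop:criterion} with $\eta$ a defining form for $\mathcal F$.

(b) An Anosov flow on an oriented 3-manifold is tangent to a negative contact structure, which is coorientable when the stable bundle is orientable \cite{Mit,ET}. Let $\alpha_-$ be a defining form for it. For small $\epsilon>0$, the form $\eta=\alpha_-+\epsilon\alpha$ satisfies $\eta\wedge d\eta<0$ and $\eta(R)=\epsilon>0$. Apply Proposition~\ref{prop:criterion} with $\lambda=\alpha$.
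\end{proof}

\begin{remark}\label{rem:nonfibered}
Let $\gamma$ be a nonseparating simple closed geodesic on a closed oriented hyperbolic surface $\Sigma$, and let $T$ be its lift to the unit tangent bundle $Y$. Then $\STH(T)\neq0$ by \thmref{thm:transversal}(b), but $X_T$ does not fiber over the circle. Indeed, the torus over a curve crossing $\gamma$ once shows that the meridian of $T$ is null-homologous in $X_T$. So the circle fiber of $Y$ is torsion in $H_1(X_T)\cong H_1(Y)$. The free fundamental group of a fiber surface would then contain both the circle fiber and the commutator subgroup of $\pi_1(\Sigma-\gamma)$, and hence a copy of $\Z^2$.
\end{remark}

\section{The broken book theorems}
\label{sec:broken}

A {\it broken book} \cite{CDR} consists of a link $B$ and a cooriented foliation of $Y-B$ by properly embedded surfaces. Each leaf is the interior of a smooth compact surface, called a {\it page}, whose boundary lies in $B$. On a disk transverse to a component of $B$, the foliation either is radial, or has four sectors foliated by hyperbolas separated by four radial sectors. A radial sector may consist of a single leaf.

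The field $R$ is {\it $\partial$-strongly carried} by the broken book if it is tangent to $B$ and positively transverse to the leaves, and each page lifts to a properly embedded compact surface in $X_B$ which is transverse to $R$ up to and including the boundary. A closed orbit is {\it nondegenerate} if no eigenvalue of its linearized return map is a root of unity. This map is then either hyperbolic or conjugate to an irrational rotation.

Let $T\supset B$ be as in \thmref{thm:broken}, and write $X=X_T$. The orbits in $T-B$ cross the pages transversely, so the pages also lift to properly embedded compact surfaces in $X$ transverse to $R$. We first replace the pages by the level sets of a function which increases along the flow, except on finitely many closed orbits in $\partial X$. We then tilt the level sets near these orbits to get a form to which Proposition~\ref{prop:criterion} applies.

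\subsection{A circle-valued Lyapunov function}

The following lemma does not use the incompressibility hypothesis.

\begin{lemma}\label{lem:lyapunov}
There are a submersion $f:X\to\R/\Z$ and closed orbits $k_1,\dots,k_N\subset\partial X$, each essential in the torus over a hyperbolic component of $B$, such that
\begin{enumerate}
\item $df(R)\geq0$, with equality exactly on the $k_j$;
\item the values $c_j=f(k_j)$ are distinct;
\item $L_j=f^{-1}(c_j)$ is a compact surface containing $k_j$ in its interior. It meets $\partial X$ only in $k_j$ and $\partial L_j$, and it is transverse to $\partial X$ along $\partial L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of $X$ {\it good} if its orbit meets some page. The good points form an open invariant set, which contains the interior of $X$ and the tori over $T-B$. It also contains the torus over each elliptic component of $B$, since the flow on that torus is minimal and some page meets it. Let $\Theta$ be the union of the boundary tori containing a point which is not good. Each of these tori lies over a hyperbolic component of $B$.

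Near such a component, choose normal coordinates $x+iy=re^{i\theta}$ in which the linearized flow is $\dot x=ax$, $\dot y=-ay$ with $a>0$ constant. These coordinates are defined up to an overall sign, so the function
\[
q=(1+r)\cos2\theta
\]
is well defined on a collar of the torus. The flow satisfies $\dot r=ar\cos2\theta+O(r^2)$ and $\dot\theta=-a\sin2\theta+O(r)$. Hence, for small $r$,
\begin{align*}
dq(R)&=ar\cos^22\theta+2a(1+r)\sin^22\theta+O\big(r^2+r|\sin2\theta|\big)\\
&\geq\tfrac a2\,(r+\sin^22\theta).
\end{align*}
Let $k_1,\dots,k_N$ be the closed orbits in $\Theta$, namely the curves $r=\sin2\theta=0$. On an open collar $U$ of $\Theta$ we have $dq(R)\geq0$, with equality exactly on the $k_j$. This remains true after adding to $q$ small multiples of bump functions which are supported in $U$ and constant near each $k_j$. So we may assume that the values $q(k_j)$ are distinct. Extend $q$ to a smooth real function on $X$, shrinking $U$ if necessary.

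No $k_j$ meets a page. Indeed, each torus in $\Theta$ contains a nonempty closed invariant set of points which are not good, and this set contains one of the $k_j$. The other closed orbits in the torus are homologous to this one. They therefore have zero algebraic intersection with each page, while all intersections of orbits with pages are positive.

For a page $S$, the flow gives an embedded neighborhood $S\times[-\tau,\tau]$. Let $f_S:X\to\R/\Z$ be zero outside this neighborhood. Inside it, let $f_S$ be a smooth nondecreasing function of the flow parameter, equal to $0$ near $-\tau$ and to $1$ near $\tau$, with positive derivative at $0$. Each function $f_S\circ\Phi_t$ has nonnegative derivative along $R$, and vanishes near every $k_j$. At any good point, one of these functions has positive derivative along $R$. The compact set $X-U$ consists of good points. So a finite sum $f_0$ of these functions satisfies $df_0(R)>0$ on $X-U$.

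For small $\epsilon>0$, the function $f=f_0+\epsilon q$ satisfies (1) and (2). By (1), both $f$ and $f|_{\partial X}$ are submersions away from the $k_j$. Near $k_j$ we have $f=\epsilon(1+r)\cos2\theta+\mathrm{const}$. So $f$ is a submersion there too, and $L_j$ is locally the graph
\[
r=\frac1{|\cos2\theta|}-1.
\]
This graph lies in $X$ and touches $\partial X$ exactly along $k_j$, which proves (3).
\end{proof}

\subsection{Tilting the level sets}

Fix $j$, and write $k=k_j$ and $L=L_j$. Orient $k$ by $R$, and orient $L$ using the coorientation $df$. In the next lemma, the forms $\tau_1$ and $\tau_2$ are an infinitesimal version of Gabai's device of absorbing holonomy into a handle by writing it as a product of commutators \cite{Ga}.

\begin{lemma}\label{lem:surface}
Under the hypotheses of \thmref{thm:broken}, there are 1-forms $\tau_0,\tau_1,\tau_2$ on $L$ such that
\begin{enumerate}
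\item $\tau_0$ is positive along $k$;
\item $\tau_1$ and $\tau_2$ are closed, and the union $A$ of their supports misses $k$;
\item $d\tau_0-\tau_1\wedge\tau_2\leq0$ on $L$, with strict inequality on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to arrange $\int_k\tau_0>0$ in place of (1), since (1) can then be achieved by adding an exact form. If $[k]\neq0$ in $H_1(L;\R)$, take $\tau_0$ closed with $\int_k\tau_0>0$, and take $\tau_1=\tau_2=0$.

Otherwise $k$ is the entire boundary of a compact connected subsurface $P\subset L$. The curve $k$ is essential in an incompressible torus, so $P$ is not a disk. Hence $P$ has positive genus. The exact form $d\alpha$ is positive on $L-\partial X$, so $L$ has no closed components. There is therefore an arc in $L$ which starts just inside $P$, crosses $k$ once, and ends on $\partial L$. Take a closed form dual to this arc, and cut it off inside $P$. With the appropriate sign, this gives a 1-form $\tau$ such that $\int_k\tau>0$ and $d\tau$ has compact support in $\operatorname{int}P$.

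Since $P$ has positive genus, there are closed forms $\tau_1,\tau_2$ with compact support in $\operatorname{int}P$ and $\int_P\tau_1\wedge\tau_2>0$. Rescale them so that $\int_P\tau_1\wedge\tau_2>\int_Pd\tau$. Choose a 2-form $\mu\geq0$, with compact support in $\operatorname{int}P$ and positive on $A$, whose integral is the difference of these two numbers. Then $\tau_1\wedge\tau_2-d\tau-\mu$ has integral zero. It therefore equals $d\tau'$ for some $\tau'$ with compact support in $\operatorname{int}P$. Set $\tau_0=\tau+\tau'$. Then $\int_k\tau_0>0$ and $d\tau_0-\tau_1\wedge\tau_2=-\mu$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:broken}]
We modify $df$ near each surface $L=L_j$. Attach an open external collar to $X$, and extend $f$ smoothly. Choose a vector field near $L$ on which $df$ equals $1$, and which is tangent to $\partial X$ near $\partial L$. Its flow gives a product $L\times(-\delta,\delta)$, with second coordinate $t$, on which $f=c_j+t$. For small $\delta$, this product contains all points of $X$ with $|f-c_j|<\delta$. By Lemma~\ref{lem:lyapunov}(2), we may assume that the products for different $j$ are disjoint.

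Pull the forms of Lemma~\ref{lem:surface} back to the product. Let $\chi(t)\geq0$ be a bump function supported in $(-\delta,\delta)$ with $\chi(0)>0$. Define
\[
\eta=dt+\beta_t,\qquad\beta_t=\epsilon\,\chi(t)\,(\tau_1+t\tau_2)+\epsilon^2\chi(t)^2\,\tau_0
\]
on the product, and $\eta=df$ outside the products. This is a smooth form on $X$. Writing $d_L$ for the differential along $L$ and a dot for $\partial_t$, we compute
\begin{align*}
\eta\wedge d\eta&=dt\wedge(d_L\beta_t-\beta_t\wedge\dot\beta_t)\\
&=\epsilon^2\chi^2\,dt\wedge(d\tau_0-\tau_1\wedge\tau_2-\epsilon E),
\end{align*}
where $E=\dot\chi\,(\tau_1+t\tau_2)\wedge\tau_0+\chi\,\tau_0\wedge\tau_2$. The form $E$ is bounded, independent of $\epsilon$, and supported over the compact set $A$. By Lemma~\ref{lem:surface}(3), $\eta\wedge d\eta\leq0$ for small $\epsilon$.

On a neighborhood of $k$ in $X$ which does not depend on $\epsilon$, we have $\tau_1=\tau_2=0$ and $\chi^2\tau_0(R)>0$. There
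\[
\eta(R)=df(R)+\epsilon^2\chi^2\tau_0(R)>0.
\]
Outside these neighborhoods of the $k_j$, the function $df(R)$ has a positive lower bound. So for small $\epsilon$ we have $\eta(R)>0$ on all of $X$. Since $R$ is tangent to $\partial X$ and $\alpha(R)=1$, the forms $\eta$ and $\lambda=\alpha$ satisfy the three hypotheses of Proposition~\ref{prop:criterion}. Hence $\STH(T)\neq0$.
\end{proof}

\subsection{A binding with overtwisted complement}

The following example is modeled on Wendl's finite energy foliations of Lutz tubes \cite{We}.

\begin{proof}[Proof of \thmref{thm:loose}]
Let $t\in\R/2\pi\Z$ be the coordinate on $S^1$. On the unit sphere $S^2$, let $\theta$ be the longitude, and let $s\in[0,2\pi]$ be the height, rescaled affinely. Define
\[
\alpha=\cos s\,dt+H\,d\theta,\qquad H=(2+\cos t)\sin s.
\]
This form is smooth at the poles, since $\sin s$ vanishes there. It is a contact form, because
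\[
\alpha\wedge d\alpha=(2+\cos t)\,dt\wedge ds\wedge d\theta.
\]
Its Reeb field is a positive multiple of
\[
Z=H_s\,\partial_t-H_t\,\partial_s+\sin s\,\partial_\theta.
\]
Thus $Z$ projects to the Hamiltonian vector field of $H$ on the $(t,s)$-annulus.

The function $H$ has four critical points, given by $\sin t=\cos s=0$. Let $B$ be the link of four closed orbits over them. At each critical point the Hessian of $H$ is diagonal. Its determinant is $3$ when $t=0$ and $-1$ when $t=\pi$. The linearized return maps therefore have eigenvalues $e^{\pm2\pi i\sqrt3}$ and $e^{\pm2\pi}$ respectively, so all four orbits are nondegenerate.

On the annulus, consider the vector field
\[
N=-\sin t\,\sin s\,\partial_t+\cos s\,\partial_s.
\]
It is transverse to the boundary, and away from the four critical points
\[
dH(N)=\sin^2t\,\sin^2s+(2+\cos t)\cos^2s>0.
\]
The preimages of its nonconstant trajectories therefore foliate $S^1\times S^2-B$ and are transverse to $Z$. These trajectories are the arcs into which the critical points cut the curves
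\[
\tan(t/2)=c\,\cos s\quad(c\in\R),\qquad t=\pi,\qquad\cos s=0.
\]
So the leaves are the interiors of smooth disks and annuli with boundary on $B$. At the critical points with $t=0$, the arcs are radial in the coordinates $(\tan(t/2),\cos s)$. At those with $t=\pi$, they are the level curves of the product of the coordinates $\cot(t/2)$ and $\cos s$. We thus have a broken book with binding $B$.

Each arc arrives at a critical point in a direction on which the Hessian of $H$ is nonzero. The linearized flow turns such a direction with nonzero speed. Hence the lifted pages are transverse to the flow along $\partial X_B$, and the Reeb field is $\partial$-strongly carried.

Finally, let $D$ be the disk $\{t=\pi/2,\ s\leq\pi\}$. Along its boundary $\alpha=-dt$, so $\xi$ is tangent to $D$ there. Hence $D$ is an overtwisted disk. It misses $B$, because $\sin t=0$ on $B$. So the complement of $B$ is overtwisted, and $\STH(B)=0$.
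\end{proof}

\begin{remark}
The two hyperbolic components of $B$ bound disk pages, so the hypothesis of \thmref{thm:broken} fails, as it must. Lemma~\ref{lem:lyapunov} still applies. It gives a smooth foliation $\ker df$ of $X_B$ which is transverse to $R$ on $Y-B$, and transverse to $\partial X_B$ except along finitely many circles. Thus \thmref{thm:binding} becomes false if even these tangencies are allowed in Definition~\ref{def:binding}. We do not determine which of the broken books excluded by \thmref{thm:broken} have nonzero invariant.
\end{remark}

\end{document}
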